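\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\rr}{\mathring{\rho}}
\newcommand{\RR}{\mathring{R}}
\newcommand{\VV}{\mathring{V}}
\newcommand{\hv}{\eta^{\vee}}
\newcommand{\norm}[1]{\lVert #1\rVert^{2}}
\DeclareMathOperator{\CT}{CT}

\title{Macdonald Identities, Opposite Roots\\ and Affine Grassmannian Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lecouvey and Wahiche expanded the renormalized Weyl--Kac denominator of an affine root system as a sum of irreducible Weyl characters, indexed by affine Grassmannian elements and graded by the dual atomic length. We give a short proof of this theorem, in every affine type, which starts from the list of roots and does not assume the Weyl--Kac formula. Antisymmetry determines the denominator up to a series in $q$. We show that this series is $1$ by taking the constant term of a Laplacian, which reduces the question to counting pairs of roots with opposite directions. The expansion and the dominance of its weights then follow from one coset decomposition.
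\end{abstract}

\section{Introduction}

Many identities between infinite products and $q$-series, beginning with the triple and quintuple product identities, are instances of the denominator formula of an affine root system,
\begin{equation}\label{WK}
\prod_{\alpha\in R_+}(1-\e^{-\alpha})^{m_\alpha}=\sum_{w\in W_a}\varepsilon(w)\e^{w(\rho)-\rho}
\end{equation}
(the notation is explained in Section~\ref{sec:roots}). In type $A$, Han~\cite{Han} used it to derive the Nekrasov--Okounkov hook length formula. With such applications in view, Lecouvey and Wahiche \cite[Theorem~4.3]{LW} removed the factors of the finite root system and proved that, with $q=\e^{-\delta}$,
\begin{equation}\label{main}
\Delta:=\prod_{\alpha\in R_+\setminus\RR_+}(1-\e^{-\alpha})^{m_\alpha}
=\sum_{c=ut_\nu\in W_a^0}\varepsilon(c)\,q^{L^\vee(c)}\,s_{-\hv\nu+u^{-1}(\rr)-\rr},
\end{equation}
where all the Weyl characters on the right have dominant indices. Here $W_a^0$ is the set of affine Grassmannian elements and $L^\vee$ is the dual of the atomic length of Chapelier-Laget and Gerber~\cite{CG}.

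The proof in \cite{LW} takes \eqref{WK} as given. It expands $\Delta$ in virtual characters indexed by translations, straightens them, and obtains dominance from an inequality that depends on the type. A quicker passage from \eqref{WK} to \eqref{main} is the coset argument of Kostant~\cite{Ko61} and Garland and Lepowsky~\cite{GL}; see also \cite[Proposition~2.3]{Ko04} for dominance in the untwisted case. The real difficulty of \eqref{main} is therefore \eqref{WK} itself.

It is easy to see that the two sides of \eqref{WK} agree up to a factor $f(q)$. The work lies in showing that $f=1$. Macdonald~\cite{Mac} did this by specializing the variables. Kac~\cite{Kac74} used Verma modules and the Casimir operator, and Garland and Lepowsky~\cite{GL} used Lie algebra homology. Looijenga~\cite{Lo} used theta functions, and Gritsenko, Skoruppa and Zagier~\cite{GSZ} gave a short proof based on Jacobi forms of lattice index. The elementary proofs of Stanton~\cite{St} and of Rosengren and Schlosser~\cite{RS} concern the infinite families, and the factor is evaluated for each family.

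Our aim is to prove \eqref{main} in full with none of these tools. A single computation, the same in all types, gives
\[
2\hv\,\frac{qf'(q)}{f(q)}=\sum_{j\geq1}\bigl(S_j-2\hv j\,m_{j\delta}\bigr)\frac{q^j}{1-q^j},
\]
where $S_j$ is a finite sum of scalar products of roots. It then remains to check the numerical identity $S_j=2\hv j\,m_{j\delta}$, which takes a few lines in each of three cases.

The ingredients have a history. The antisymmetry argument is Macdonald's, in the form given to it by Kac. Applying a Laplacian to a denominator goes back to Freudenthal's proof of Weyl's formula~\cite{FV}, and the heat equation was brought to the Macdonald identities by Kostant~\cite{Ko76} and Fegan~\cite{Fe}. The closest earlier computation is Peterson's. He deduced his recurrence for root multiplicities from \eqref{WK} by applying the Laplacian to it (see \cite[Exercise~11.11]{Kac} and~\cite{Moz}). We run his computation in the opposite direction. Our contribution is the observation that only its coefficients at the multiples of $\delta$ are needed, and that these can be checked by counting. We do not know an earlier proof along these lines.

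Section~\ref{sec:roots} lists the facts about root systems that we use. Section~\ref{sec:mac} proves \eqref{WK}. Section~\ref{sec:grass} deduces \eqref{main} by the classical coset argument, for which we claim no novelty. A reader who grants \eqref{WK}, as \cite{LW} does, can skip Section~\ref{sec:mac}.

\section{Affine root systems and affine Weyl groups}\label{sec:roots}

This section fixes the notation, which follows \cite{Kac,LW}. Its contents are standard and can be found in \cite[Chapters 3, 5 and 6]{Kac}, unless another source is given. None of them depends on \eqref{WK}.

Consider an affine root system of type $X_N^{(r)}$, with simple roots $\alpha_i$ indexed by $I=\{0,\dots,n\}$. Put $I^*=I\setminus\{0\}$ and $Q_+=\sum_{i\in I}\Z_{\geq0}\alpha_i$. The roots $\alpha_i$, $i\in I^*$, form a basis of a finite root system $\RR$ in a Euclidean space $\VV$. We write $W$ for its Weyl group, $P$ for its weight lattice, $P_+$ for the set of dominant weights and $\rr$ for the half sum of $\RR_+$. The space
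\[
V=\VV\oplus\R\delta\oplus\R\Lambda_0
\]
carries the normalized invariant form. For this form $\delta$ and $\Lambda_0$ are isotropic and orthogonal to $\VV$, and $(\Lambda_0,\delta)=1$. Set $\norm{\gamma}=(\gamma,\gamma)$, and $\alpha^\vee=2\alpha/\norm{\alpha}$ for a real root $\alpha$. Then
\[
\delta=\sum_{i\in I}a_i\alpha_i=\sum_{i\in I}a_i^\vee\alpha_i^\vee,
\]
where the $a_i$ are coprime positive integers, as are the $a_i^\vee$. With $\hv=\sum_{i\in I} a_i^\vee$, the vector $\rho=\hv\Lambda_0+\rr$ satisfies
\[
(\rho,\alpha_i^\vee)=1\quad(i\in I),\qquad(\rho,\delta)=\hv,\qquad(\rho,\Lambda_0)=0 .
\]
In particular, $(\rho,\alpha^\vee)$ is a positive integer for every positive real root $\alpha$.

The affine Weyl group $W_a$ is generated by the reflections $s_i(\gamma)=\gamma-(\gamma,\alpha_i^\vee)\alpha_i$, and $\varepsilon$ denotes its sign character. It fixes $\delta$, and its subgroup $W$ also fixes $\Lambda_0$. The reflection $s_i$ permutes $R_+\setminus\{\alpha_i\}$ and preserves the multiplicities $m_\alpha$. Every element of $W_a$ can be written uniquely as $ut_\nu$, where $u\in W$, $\nu$ lies in a lattice $M^*\subset P$, and
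\begin{equation}\label{transl}
t_\nu(\gamma)=\gamma+(\gamma,\delta)\nu-\Bigl((\gamma,\nu)+\tfrac12\norm{\nu}(\gamma,\delta)\Bigr)\delta,\qquad t_\nu^{-1}=t_{-\nu}.
\end{equation}
If $w\neq1$, then $w(\alpha_i)$ is negative for some $i$, so that $(w^{-1}(\rho),\alpha_i^\vee)<0$. Hence the stabilizer of $\rho$ is trivial.

For $J\subset I$, each left coset of $\langle s_i,\ i\in J\rangle$ contains a unique element of minimal length. It is the element that sends all the $\alpha_i$, $i\in J$, to positive roots \cite[Sections 5.4 and 5.12]{Hum}. For $J=I^*$, these elements form the set $W_a^0$ of \emph{affine Grassmannian elements}.

The real roots have multiplicity $1$ and are as follows \cite[Proposition~6.3 and Section~6.4]{Kac}.
\begin{itemize}\itemsep=0pt
\item If $r=1$, they form the set $\RR+\Z\delta$, and the long roots have squared length $2$.
\item If $r>1$ and the type is not $A_{2n}^{(2)}$, they are the elements of $\beta+\Z\delta$ for $\beta\in\RR$ short and of $\beta+r\Z\delta$ for $\beta\in\RR$ long. The squared lengths are $2$ and $2r$, respectively.
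\item In type $A_{2n}^{(2)}$, we have $\RR=C_n$ and $\hv=2n+1$. In an orthonormal basis $(\xi_i)$ of $\VV$, the real roots are the elements of
\[
\pm\xi_i\pm\xi_k+\Z\delta\quad(i<k),\qquad\pm2\xi_i+2\Z\delta,\qquad\pm\xi_i+\bigl(\tfrac12+\Z\bigr)\delta .
\]
\end{itemize}
We call $\beta\in\VV$ the \emph{finite part} of the real root $\beta+k\delta$. This root is positive exactly when $k>0$, or when $k=0$ and $\beta\in\RR_+$. The positive imaginary roots are the $j\delta$ with $j\geq1$. By \cite[Corollaries 7.4 and 8.3]{Kac},
\[
m_{j\delta}=n\quad\text{if } r\mid j,\qquad m_{j\delta}=\frac{N-n}{r-1}\quad\text{otherwise}.
\]

Finally, for $\gamma\in P$ set $a_\gamma=\sum_{v\in W}\varepsilon(v)\e^{v(\gamma)}$. The Weyl characters are the quotients $s_\lambda=a_{\lambda+\rr}/a_{\rr}$, and Weyl's formula for the finite root system reads $a_{\rr}=\e^{\rr}\prod_{\alpha\in\RR_+}(1-\e^{-\alpha})$.

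\medskip
\textbf{Warning.} In type $A_{2n}^{(2)}$, half-integral powers of $q=\e^{-\delta}$ occur in \eqref{main}. This is also the only type in which two finite parts $\beta$ and $-2\beta$ can both occur.

\section{The Macdonald formula}\label{sec:mac}

We now compare the two series
\[
F=\e^{\rho}\prod_{\alpha\in R_+}(1-\e^{-\alpha})^{m_\alpha}
\qquad\text{and}\qquad
G=\sum_{w\in W_a}\varepsilon(w)\e^{w(\rho)} .
\]
All computations are formal. They take place in the ring $\mathcal A=\R[[\e^{-\alpha_0},\dots,\e^{-\alpha_n}]]$ and in $\e^{\rho}\mathcal A$. Note that $\e^{-\rho}F$ is invertible in $\mathcal A$. We shall use twice the equality
\begin{equation}\label{normeq}
\norm{w(\rho)-k\delta}=\norm{\rho}-2k\hv\qquad(w\in W_a,\ k\in\Z).
\end{equation}

\subsection{Antisymmetry}

\begin{Lemma}\label{lem:anti}
There is a series $f\in1+q\Z[[q]]$ such that $F=f(q)G$.
\end{Lemma}

\begin{proof}
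Write $F=\sum_\gamma F_\gamma\e^\gamma$. The reflection $s_i$ changes the sign of $\e^\rho(1-\e^{-\alpha_i})$ and permutes the other factors of $F$. Hence $F_{w(\gamma)}=\varepsilon(w)F_\gamma$ for all $w\in W_a$.

Consider an orbit on which the coefficients are nonzero. It is contained in $\rho-Q_+$, so we may choose in it an element $\gamma=\rho-\kappa$ with $\kappa\in Q_+$ of least height. The integer $(\gamma,\alpha_i^\vee)$ is not negative, by minimality. It is not zero either, since $s_i(\gamma)=\gamma$ would give $F_\gamma=-F_\gamma$. Therefore $(\kappa,\alpha_i^\vee)\leq0$ for all $i\in I$. But $\sum_i a_i^\vee(\kappa,\alpha_i^\vee)=(\kappa,\delta)=0$. So $\kappa$ is orthogonal to every root, and $\kappa=k\delta$ for an integer $k\geq0$.

Thus $F$ is supported on the vectors $w(\rho)-k\delta$ with $k\geq0$. Such a vector determines $k$ by \eqref{normeq}, and then $w$ because the stabilizer of $\rho$ is trivial. Its coefficient is $\varepsilon(w)F_{\rho-k\delta}$. Since $F_\rho=1$, we get $G\in\e^\rho\mathcal A$, and the lemma holds with $f=\sum_{k\geq0}F_{\rho-k\delta}\,q^k$.
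\end{proof}

\subsection{The constant term of the Laplacian}

Say that two positive real roots $\alpha$, $\alpha'$ are \emph{opposite of degree $j$} if $k\alpha+k'\alpha'=j\delta$ for some coprime positive integers $k$, $k'$. There are finitely many such pairs for each $j\geq1$. Summing over the ordered pairs, set
\[
S_j=-\sum_{\alpha,\alpha'\text{ opposite of degree }j}(\alpha,\alpha').
\]

\begin{Lemma}\label{lem:lap}
We have
\[
2\hv\,\frac{qf'(q)}{f(q)}=\sum_{j\geq1}\bigl(S_j-2\hv j\,m_{j\delta}\bigr)\frac{q^j}{1-q^j}.
\]
\end{Lemma}

\begin{proof}
For $x\in V$, let $\partial_x$ be the derivation $\e^\gamma\mapsto(\gamma,x)\e^\gamma$. Put $\square=\sum_l\partial_{x_l}\partial_{x^l}$, where $(x_l)$ and $(x^l)$ are dual bases of $V$, so that $\square\,\e^\gamma=\norm{\gamma}\e^\gamma$. By Lemma~\ref{lem:anti} and \eqref{normeq},
\begin{equation}\label{sumside}
\frac{\square F}{F}=\norm{\rho}-2\hv\,\frac{qf'(q)}{f(q)} .
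\end{equation}
On the other hand, logarithmic differentiation of the product gives $\partial_xF=(Y,x)F$, where
\[
Y=\rho+\sum_{\alpha\in R_+}m_\alpha y_\alpha\,\alpha,\qquad y_\alpha=\sum_{k\geq1}\e^{-k\alpha}.
\]
Differentiating again, we find $\square F/F=(Y,Y)+\sum_\alpha m_\alpha\partial_\alpha y_\alpha$, that is,
\begin{equation}\label{prodside}
\frac{\square F}{F}=\norm{\rho}+2\sum_{\alpha}m_\alpha(\rho,\alpha)y_\alpha
+\sum_{\alpha,\alpha'}m_\alpha m_{\alpha'}(\alpha,\alpha')y_\alpha y_{\alpha'}
-\sum_{\alpha}m_\alpha\norm{\alpha}\sum_{k\geq1}k\,\e^{-k\alpha}.
\end{equation}

Let $\CT\colon\mathcal A\to\R[[q]]$ be the linear map that keeps only the monomials $\e^{-k\delta}$. It does not change \eqref{sumside}. We apply it to the three sums in \eqref{prodside}, recalling that no positive multiple of a real root lies in $\Z\delta$.
\begin{itemize}\itemsep=0pt
\item In the first sum only the roots $\alpha=j\delta$ survive. They give $2\hv\sum_j j\,m_{j\delta}\,q^j/(1-q^j)$.
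\item In the second sum only real roots occur, because $\delta$ is orthogonal to every root. Since finite parts are nonzero, the pairs of positive integers $(b,b')$ with $b\alpha+b'\alpha'\in\Z\delta$, if there are any, are the multiples of one coprime pair. So $\CT(y_\alpha y_{\alpha'})$ equals $q^j/(1-q^j)$ if $\alpha$, $\alpha'$ are opposite of degree $j$, and $0$ if they are not opposite. This sum gives $-\sum_jS_j\,q^j/(1-q^j)$.
\item The third sum gives $0$, because $\norm{j\delta}=0$.
\end{itemize}
The lemma follows on comparing with \eqref{sumside}.
\end{proof}

\subsection{Counting opposite roots}

\begin{Lemma}\label{lem:count}
For every $j\geq1$, we have $S_j=2\hv j\,m_{j\delta}$.
\end{Lemma}

\begin{proof}
We first count the pairs with $\alpha+\alpha'=j\delta$. Outside type $A_{2n}^{(2)}$, these are all the opposite pairs of degree $j$. Such a pair amounts to a positive real root $\alpha$ for which $\alpha-j\delta$ is a negative root. The roots with a given finite part $\beta$ form an arithmetic progression, of step $p_\beta\delta$ say, whose terms are negative up to some point and positive afterwards. So there are $j/p_\beta$ choices of $\alpha$ with finite part $\beta$ if $p_\beta\mid j$, and none otherwise. As $-(\alpha,\alpha')=\norm{\beta}$, these pairs contribute $jT_j$ to $S_j$, where
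\[
T_j=\sum_{\beta\,:\ p_\beta\mid j}\frac{\norm{\beta}}{p_\beta}.
\]

\emph{Untwisted types.} Here $T_j=\sum_{\beta\in\RR}\norm{\beta}$, whose value is classical; we include the argument. The highest root $\theta=\delta-\alpha_0$ of $\RR$ is dominant and long, with $\norm{\theta}=2$. Hence $(\beta,\theta)\in\{0,1\}$ for $\beta\in\RR_+\setminus\{\theta\}$, and $\hv=(\rho,\alpha_0+\theta)=1+(\rr,\theta)$. It follows that
\[
\sum_{\beta\in\RR_+}(\beta,\theta)^2=2+\sum_{\beta\in\RR_+}(\beta,\theta)=2+2(\rr,\theta)=2\hv .
\]
Since $W$ acts irreducibly on $\VV$, the invariant quadratic form $\sum_{\beta\in\RR}(\beta,x)^2$ is a multiple of $\norm{x}$. Evaluation at $\theta$ shows that it equals $2\hv\norm{x}$. Taking the trace gives $T_j=2\hv n=2\hv m_{j\delta}$.

\emph{Twisted types other than $A_{2n}^{(2)}$.} Here $\norm{\beta}/p_\beta=2$ for every $\beta$. So $T_j$ is twice the number of roots of $\RR$ if $r\mid j$, and twice the number of short roots otherwise. Table~\ref{tab} shows that this number is $\hv m_{j\delta}$ in both cases.

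\begin{table}[ht]\centering\renewcommand{\arraystretch}{1.3}
\caption{Twisted types with their root counts and imaginary multiplicities.}\label{tab}
\medskip
\begin{tabular}{|c|c|c||c|c||c|c|}
\hline
type & $\RR$ & $\hv$ & roots & $m_{j\delta}$ for $r\mid j$ & short roots & $m_{j\delta}$ for $r\nmid j$\\ \hline
$A_{2n-1}^{(2)}$ & $C_n$ & $2n$ & $2n^2$ & $n$ & $2n(n-1)$ & $n-1$\\ \hline
$D_{n+1}^{(2)}$ & $B_n$ & $2n$ & $2n^2$ & $n$ & $2n$ & $1$\\ \hline
$E_6^{(2)}$ & $F_4$ & $12$ & $48$ & $4$ & $24$ & $2$\\ \hline
$D_4^{(3)}$ & $G_2$ & $6$ & $12$ & $2$ & $6$ & $1$\\ \hline
\end{tabular}
\end{table}

\emph{Type $A_{2n}^{(2)}$.} The finite parts $\pm\xi_i\pm\xi_k$ and $\pm\xi_i$ contribute $4n(n-1)+2n$ to $T_j$. The finite parts $\pm2\xi_i$ contribute $4n$ if $j$ is even and $0$ if $j$ is odd. Up to order, the remaining opposite pairs of degree $j$ satisfy $\alpha+2\alpha'=j\delta$, with
\[
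\alpha=\pm2\xi_i+2b\delta,\qquad\alpha'=\mp\xi_i+\bigl(\tfrac j2-b\bigr)\delta,\qquad b\in\Z .
\]
They exist only for odd $j$. Positivity means $0\leq2b<j$ for the upper sign and $0<2b<j$ for the lower sign, which gives $j$ pairs for each $i$. Each pair has $-(\alpha,\alpha')=2$ and is counted in two orders, so they contribute $4nj$ in all. For either parity of $j$ we obtain
\[
S_j=j\bigl(4n(n-1)+2n+4n\bigr)=2(2n+1)jn=2\hv j\,m_{j\delta}.\qedhere
\]
\end{proof}

Lemmas \ref{lem:lap} and \ref{lem:count} give $f'=0$, hence $f=1$. By Lemma~\ref{lem:anti}, we have proved the denominator formula.

\begin{Proposition}\label{prop:WK}
In every affine type, $F=G$. Equivalently, \eqref{WK} holds.
\end{Proposition}

\begin{Remark}
Lemmas \ref{lem:anti} and \ref{lem:lap} do not use the values of the exponents $m_{j\delta}$. For any choice of integer exponents they give
\[
f(q)=\prod_{j\geq1}(1-q^j)^{\,m_{j\delta}-S_j/(2\hv j)} .
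\]
So the method finds the imaginary factors of \eqref{WK} from the real roots, and these factors need not be known in advance.
\end{Remark}

\section{Summation over the affine Grassmannian}\label{sec:grass}

It remains to collect the terms of $G$ into Weyl characters. We use right cosets of $W$, so the relevant vector is $c^{-1}(\rho)$, and no straightening is required.

For $c=ut_\nu\in W_a$, the dual atomic length is
\[
L^\vee(c)=(\Lambda_0-c(\Lambda_0),\rho)=\frac{\hv}{2}\norm{\nu}-(u(\nu),\rr),
\]
where the second equality comes from \eqref{transl}. Put $\mu(c)=-\hv\nu+u^{-1}(\rr)-\rr$. By \eqref{transl} again, the vector $c^{-1}(\rho)=t_{-\nu}\bigl(\hv\Lambda_0+u^{-1}(\rr)\bigr)$ is congruent to $\hv\Lambda_0+\mu(c)+\rr$ modulo $\R\delta$. Its coordinate on $\delta$ is $(c^{-1}(\rho),\Lambda_0)=(\rho,c(\Lambda_0))=-L^\vee(c)$. Therefore
\begin{equation}\label{key}
c^{-1}(\rho)=\hv\Lambda_0+\bigl(\mu(c)+\rr\bigr)-L^\vee(c)\,\delta .
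\end{equation}
Each element of $W_a$ can be written uniquely as $vc^{-1}$ with $v\in W$ and $c\in W_a^0$, and $v$ fixes $\Lambda_0$ and $\delta$. Summing over $v$ first, we get
\[
G=\e^{\hv\Lambda_0}\sum_{c\in W_a^0}\varepsilon(c)\,q^{L^\vee(c)}a_{\mu(c)+\rr}.
\]
On the other side, $F=\e^{\hv\Lambda_0}a_{\rr}\,\Delta$. Dividing the equality $F=G$ by $\e^{\hv\Lambda_0}a_{\rr}$ yields the formula in the following statement. In it, $W_\nu$ is the stabilizer of $\nu$ in $W$, and $W^\nu$ is the set of elements of minimal length in the cosets of $W/W_\nu$.

\begin{Theorem}[{\cite[Theorem~4.3]{LW}}]\label{thm}
For every affine root system,
\[
\Delta=\sum_{c\in W_a^0}\varepsilon(c)\,q^{L^\vee(c)}\,s_{-\hv\nu+u^{-1}(\rr)-\rr}\qquad(c=ut_\nu).
\]
The elements of $W_a^0$ are the products $ut_\nu$ with $\nu\in M^*\cap(-P_+)$ and $u\in W^\nu$. For each of them, the weight $-\hv\nu+u^{-1}(\rr)-\rr$ lies in $P_+$.
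\end{Theorem}

The last two assertions both come from the fact that $c\in W_a^0$ if and only if $c(\alpha_i)$ is positive for all $i\in I^*$.

\begin{Lemma}
An element $c=ut_\nu$ lies in $W_a^0$ if and only if $\nu\in-P_+$ and $u\in W^\nu$. In that case $\mu(c)\in P_+$.
\end{Lemma}

\begin{proof}
Let $i\in I^*$. By \eqref{transl}, we have $c(\alpha_i)=u(\alpha_i)-(\nu,\alpha_i)\delta$. This root is positive exactly when $(\nu,\alpha_i)<0$, or when $(\nu,\alpha_i)=0$ and $u(\alpha_i)\in\RR_+$. For antidominant $\nu$, the group $W_\nu$ is generated by the $s_i$ with $(\nu,\alpha_i)=0$ \cite[Section~1.12]{Hum}. This proves the equivalence. If $c\in W_a^0$, then \eqref{key} shows that
\[
(\mu(c),\alpha_i^\vee)+1=(c^{-1}(\rho),\alpha_i^\vee)=(\rho,c(\alpha_i)^\vee),
\]
which is a positive integer. Hence $\mu(c)\in P_+$.
\end{proof}

\begin{Remark}\
\begin{itemize}\itemsep=0pt
\item Taking squared lengths in \eqref{key} gives $2\hv L^\vee(c)=\norm{\mu(c)+\rr}-\norm{\rr}$. So the dual atomic length is the Casimir exponent of \cite{Ko76,Ko04}, up to normalization. Moreover $\mu(c)$ determines $c^{-1}(\rho)$, hence $c$, and no character occurs twice in Theorem~\ref{thm}.
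\item The theorem also holds for the type denoted by $A_{2n}^{\prime(2)}$ in \cite{LW}, in which the numbering of the nodes is reversed and $a_0^\vee=2$. Indeed, \eqref{WK} depends neither on the numbering nor on the scale of the form. If the form is scaled so that $(\Lambda_0,\delta)=1$, and $\hv=\sum_i a_i^\vee/a_0^\vee$ as in \cite{LW}, this section applies without change.
\end{itemize}
\end{Remark}

\begin{Example}
In type $A_2^{(2)}$ we have $\alpha_1=2\xi$, $\alpha_0=\frac12\delta-\xi$, $\rr=\xi$, $\hv=3$ and $M^*=\Z\xi$. The opposite pairs of degree $1$ are $\{\alpha_0,\alpha_0+\alpha_1\}$ and $\{\alpha_0,\alpha_1\}$, with scalar products $-1$ and $-2$. Thus $S_1=6=2\hv m_\delta$. With $x=\e^\xi$, Theorem~\ref{thm} becomes the quintuple product identity in the form
\begin{gather*}
\prod_{k\geq1}(1-q^k)\bigl(1-q^{k-1/2}x\bigr)\bigl(1-q^{k-1/2}x^{-1}\bigr)\bigl(1-q^{2k}x^2\bigr)\bigl(1-q^{2k}x^{-2}\bigr)\\
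=1-q^{1/2}s_{\xi}+q^{5/2}s_{3\xi}-q^4s_{4\xi}+q^8s_{6\xi}-\cdots .
\end{gather*}
\end{Example}

\end{document}
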